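\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\einf}{ess\,inf}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator{\TV}{TV}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A stiff limit of the Aw--Rascle--Zhang system\\ for traffic jam modeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Aw--Rascle--Zhang traffic model in the regime where drivers brake only when the density is close to its maximal value. In this regime Berthelin, Degond, Delitala and Rascle derived, formally, a pressureless system with a density constraint. We prove this limit for entropy solutions of finite mass, globally in time, with vacuum and without smallness assumptions. The entropy inequalities turn into a one-sided condition on the velocity, under which the constrained system has a unique solution, given by an explicit formula. The trajectories converge uniformly, with a sharp error bound. The velocity converges strongly and, for data of bounded variation, so does the density. We also construct the entropy solutions for such data, and we show that when the preferred speeds are merely bounded the limit sees only their lower envelope.
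\end{abstract}

\section{Introduction}

Macroscopic models of road traffic can be sorted by two criteria. A model is of \emph{first order} when the speed is a given function of the density, and of \emph{second order} when the speed obeys an equation of its own. Congestion is \emph{soft} when drivers slow down gradually as the road fills, and \emph{hard} when they drive freely until a maximal density is reached. This paper concerns the passage from soft to hard congestion for the second order model of Aw and Rascle \cite{AR} and Zhang \cite{Zhang},
\begin{equation}\label{eq:cons}
\p_t\rho+\p_x(\rho u)=0,\qquad \p_t(\rho w)+\p_x(\rho u w)=0,
\end{equation}
\begin{equation}\label{eq:soft}
w-u=p(\rho).
\end{equation}
Here $\rho$ is the density, $u$ is the actual speed, and $w$ is the preferred speed, which each driver keeps along the journey. The increasing function $p$ is called the \emph{offset}.

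Our starting point is the work of Berthelin, Degond, Delitala and Rascle \cite{BDDR}. To describe the formation of jams, they use an offset which is negligible except near the maximal density $\rho=1$. Their choice is the first of the two families
\begin{equation}\label{eq:offsets}
p_k(\rho)=\frac1k\Big(\frac{\rho}{1-\rho}\Big)^{\gamma}\quad(\gamma>0),
\qquad\qquad p_k(\rho)=\rho^k .
\end{equation}
As $k\to\infty$, the law of state \eqref{eq:soft} formally becomes
\begin{equation}\label{eq:hard}
w-u=\pi,\qquad 0\le\rho\le1,\qquad \pi\ge0,\qquad (1-\rho)\pi=0 .
\end{equation}
We call \eqref{eq:cons}--\eqref{eq:soft} the \emph{ARZ system}, and \eqref{eq:cons}, \eqref{eq:hard} the \emph{constrained system}.

Two examples show what the limit should do. Take first $\rho^0=\one_{[0,1/2]}+\one_{[1,3/2]}$, with $w^0=2$ on the first platoon and $w^0=1$ on the second. Both travel freely until they touch at $t=1/2$. At that instant the whole rear platoon slows down to speed $1$, and its pressure $\pi$ jumps from $0$ to $1$. Information therefore crosses a jam at infinite speed.

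Take next $\rho^0=\one_{[0,1]}$ and $w^0=1$, a queue in front of a green light. One expects the queue to leave at speed $1$. However,
\begin{equation}\label{eq:stuck}
\rho=\one_{[0,1]},\qquad u=0,\qquad w=1
\end{equation}
is also a weak solution of the constrained system, and of the ARZ system with $p=\rho^k$ for every $k$. The equations alone do not tell the first driver to start.

In \cite{BDDR} the limit is analyzed for Riemann problems, and weak solutions of the constrained system are then built separately, from sticky blocks. Berthelin and Goatin \cite{BG} obtain weak solutions from a constrained particle system, and variants of the model are studied in \cite{BDL,BB}. For the Cauchy problem, the convergence of the ARZ system to the constrained one has been explored numerically \cite{BGPR}; see the account in \cite{ABP}. To our knowledge it has not been proved, and no uniqueness class is known for the limit. Hard congestion limits are available for the dissipative Aw--Rascle system, where the offset is a gradient \cite{CNPZ,Meh}, and for the Euler equations with smooth or small BV data \cite{BP,ABP}. For fixed $k$, solutions with vacuum are constructed in \cite{GH,ADR,DFR,CGM}. Three obstacles stand between these results and the limit.
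\begin{itemize}
\item One characteristic speed, $u-\rho p_k'(\rho)$, is unbounded as $k\to\infty$. The usual Lipschitz estimates in time for $u$ are lost, as the first example shows they must be.
\item The total variation of $u$ and $w$ controls $p_k(\rho)$, and this gives no uniform information on $\rho$ outside the jams.
\item A vacuum opens whenever faster drivers pull away, and hyperbolicity fails there. By the second example, this is exactly where the solution has to be selected.
\end{itemize}

Our approach comes from the paper of Masson, Perthame and Santambrogio \cite{MPS} on the scalar crowd model $\p_t\rho+\nabla\cdot(\rho(1-\rho^k)U)=0$, where $U$ is a given field. They do not look for compactness of the pressure. They freeze an entropy, let $k\to\infty$ in its inequality, and arrive at an inequality without time derivative. This is a one-sided bound on the derivative of the pressure in the direction of motion, and it encodes the condition at the front of a saturated region. For the ARZ system we freeze a speed $c$. On a stretch of road where all drivers prefer to go faster than $c$, the associated entropy tends to zero uniformly, and what remains is
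\begin{equation}\label{eq:onesided}
\p_x\big[(c-u)_+\one_{\{\rho>0\}}\big]\ge0 .
\end{equation}
In words, a driver is held below $c$ only if the drivers ahead are held too. This rules out \eqref{eq:stuck}.

We show that \eqref{eq:onesided} determines the solution. If $X(t,m)$ is the position of the vehicle with mass $m$ behind it, and $\omega(m)$ is its preferred speed, then
\begin{equation}\label{eq:formula}
X(t,m)=\einf_{m<n<1}\big\{X(0,n)+t\,\omega(n)-(n-m)\big\}.
\end{equation}
The same argument, kept at finite $k$, proves that all entropy solutions of the ARZ system converge to \eqref{eq:formula}. The rates are $k^{-1/(\gamma+1)}$ and $(\log k)/k$ for the two families \eqref{eq:offsets}, and both are optimal.

Several other tools are borrowed. The mass coordinate is classical \cite{Wag,AKMR}. The entropies are the adapted Kruzhkov entropies of \cite{BJ,AP}, written for the ARZ system in \cite{ADR}. Primitives of entropy solutions are well known to obey comparison principles \cite{KR}, and variational formulas for traffic appear in \cite{Dag,LK}. For point vehicles, the clustering rule behind \eqref{eq:formula} is that of \cite{BKR}.

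\medskip
\noindent\textbf{Organization of the paper.} In Section~\ref{sec:main} we estimate the trajectories uniformly in $k$, solve the constrained system, and prove strong convergence. These steps are gathered in Theorem~\ref{thm:main}. In Section~\ref{sec:qual} we show that the estimate is attained, construct entropy solutions for finite $k$, and discuss rough preferred speeds.

\section{Main results}\label{sec:main}

\subsection{Notations and preliminary results}

The following conventions hold throughout.
\begin{itemize}
\item $Q=[0,\infty)\times\R$, $Q_T=[0,T]\times\R$ and $P_T=(0,T)\times(0,1)$.
\item An \emph{offset} is a continuous increasing bijection $p:[0,\rho^*)\to[0,\infty)$, with $\rho^*\le\infty$, which is $C^1$ with $p'>0$ on $(0,\rho^*)$.
\item $\Theta(s)=1/p^{-1}(s)$, for $s>0$, is the spacing at which a driver gives up the speed $s$. It is decreasing.
\item A sequence of offsets is \emph{stiff} if $\Theta_k(s)\to1$ for every $s>0$. For \eqref{eq:offsets} we have $\Theta_k(s)=1+(ks)^{-1/\gamma}$ and $\Theta_k(s)=s^{-1/k}$.
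\item The data $\rho^0\ge0$ and $w^0$ are bounded, and $\int\rho^0=1$. Values of $u$ and $w$ in the vacuum play no role.
\item For the ARZ system, $u^0=w^0-p(\rho^0)$ is bounded, and $A>0$ is a constant with $A\ge\esup w^0-\einf u^0$, the bounds being taken on $\{\rho^0>0\}$.
\item For the constrained system, $\rho^0\le1$, and we put $\Theta\equiv1$ and $A=1$.
\end{itemize}

A \emph{weak solution} is a triple of bounded functions $(\rho,u,w)$, $\rho\ge0$, which solves \eqref{eq:cons} in distributions on $Q$ with data $(\rho^0,\rho^0w^0)$, and satisfies \eqref{eq:soft} or \eqref{eq:hard} a.e.\ on $\{\rho>0\}$. For a constant $c<w$ we set
\[
\eta_c=\big(\rho\,\Theta(w-c)-1\big)_+,\qquad g_c=(c-u)_+ ,
\]
and $\eta_c=g_c=0$ in the vacuum. For both systems, the law of state gives on $\{\rho>0\}$
\begin{equation}\label{eq:alt}
\eta_c=\rho\,\Theta(w-c)-1\ \text{ if }u<c,\qquad \eta_c=g_c=0\ \text{ if }u\ge c .
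\end{equation}

\begin{definition}\label{def:entropy}
A weak solution is an \emph{entropy solution} if the following holds. Let $c\in\R$, $\delta>0$, and let $O$ be open in $Q$. Suppose that $w\ge c+\delta$ a.e.\ on $O\cap\{\rho>0\}$, and that the same is true of the data on $O\cap\{t=0\}$. Then, for every Lipschitz $\phi\ge0$ with compact support in $O$,
\begin{equation}\label{eq:entropy}
\iint_Q\Big(\eta_c\,(\p_t\phi+u\,\p_x\phi)-g_c\,\p_x\phi\Big)\,dx\,dt+\int_\R\eta_c^0\,\phi(0,x)\,dx\ge0 .
\end{equation}
\end{definition}

For the ARZ system, $\eta_c$ differs from the entropy $(1-\rho\,\Theta(w-c))_+$ of \cite{ADR} by a conserved quantity. Our choice vanishes near the vacuum, so no speed has to be assigned to an empty road. Entropy solutions exist for data of bounded variation (Proposition~\ref{prop:exist}). For the constrained system, $\eta_c=0$ and \eqref{eq:entropy} is exactly \eqref{eq:onesided}.

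Given a weak solution, let $M$ be the Lipschitz function with $\p_xM=\rho$, $\p_tM=-\rho u$ and $M(0,x)=\int_{-\infty}^x\rho^0$. We identify $\rho(t)$ with $\p_xM(t,\cdot)$ for every $t$. For $0<m<1$ we put
\[
X(t,m)=\sup\{x: M(t,x)\le m\},\qquad X^0=X(0,\cdot),\qquad \omega=w^0\circ X^0,
\]
and $X(t,1)=+\infty$. The symbol $\p_mX$ denotes the pointwise derivative, which exists a.e.\ and ignores the jumps of $X$ across the vacuum.

\begin{lemma}[Lagrangian variables]\label{lm:lagr}
The map $X$ is Lipschitz in $t$, uniformly in $m$, and is increasing and right-continuous in $m$. It satisfies $M(t,X(t,m))=m$ and $\int f\rho(t)\,dx=\int_0^1f(X(t,m))\,dm$. Moreover, a.e.,
\[
w(t,X)=\omega,\qquad \p_tX=v:=u(t,X),\qquad \p_mX=\tau:=1/\rho(t,X).
\]
\end{lemma}

\begin{proof}
With $V=\|u\|_\infty$ we have $|\p_tM|\le V\p_xM$. Hence, for $h>0$,
\[
M(t,x-Vh)\le M(t+h,x)\le M(t,x+Vh).
\]
So $M(t,\cdot)$ is a distribution function and $X$ is $V$-Lipschitz in $t$. The other statements at fixed $t$ are standard properties of the inverse of a Lipschitz distribution function.

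Note that $(\p_t+u\p_x)M=0$. For $\psi\in C_c^\infty([0,\infty)\times(0,1))$, test the second equation in \eqref{eq:cons} with $\psi(t,M)$ and the first with $x\,\psi(t,M)$. This gives
\[
\iint w(t,X)\,\p_t\psi+\int\omega\,\psi(0,\cdot)=0,\qquad
\iint (X\p_t\psi+v\psi)+\int X^0\psi(0,\cdot)=0,
\]
which are the two remaining identities.
\end{proof}

\begin{lemma}[Minimal spacing]\label{lm:max}
An entropy solution of the ARZ system satisfies $0\le w-u\le A$. For both systems,
\begin{equation}\label{eq:spacing}
X(t,n)-X(t,m)\ge\Theta(A)(n-m)\qquad\text{for } m<n .
\end{equation}
\end{lemma}

\begin{proof}
For the ARZ system let $c<\einf u^0$. Then $O=Q$ is allowed, $\eta_c^0=0$, and $\eta_c,g_c\le C\rho$. Taking in \eqref{eq:entropy} test functions which tend to $(T-t)_+$, we find $\eta_c=0$, that is $u\ge c$. Hence $p(\rho)\le A$, or $\rho\le1/\Theta(A)$. For the constrained system this last bound is part of \eqref{eq:hard}. It implies \eqref{eq:spacing}.
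\end{proof}

\subsection{Uniform estimates for the trajectories}

In this subsection $(\rho,u,w)$ is an entropy solution of either system. We first compare it with a platoon which moves rigidly, at a speed that all its drivers find too low.

\begin{lemma}[Comparison with a rigid platoon]\label{lm:comp}
Let $0<m_0<m_1\le1$ and $s>0$, and assume that $\omega\ge c+s$ a.e.\ on $(m_0,m_1)$. Let $B(t,m)=b+ct+\theta m$, with $b\in\R$ and $\theta\ge\Theta(s)$. If
\[
X^0\ge B(0,\cdot)\ \text{ on }(m_0,m_1),\qquad X(t,m_1)\ge B(t,m_1)\ \text{ for }0\le t\le T,
\]
then $X\ge B$ on $[0,T]\times[m_0,m_1)$.
\end{lemma}

\begin{proof}
The set $O=\{(t,x)\in Q: M>m_0,\ x<X(t,m_1)\}$ is open, and $w\ge c+s$ on $O\cap\{\rho>0\}$. Put $D=B(t,M)-x$. Then
\[
(\p_t+u\p_x)D=c-u,\qquad \p_xD=\rho\theta-1 .
\]
Since $\theta\ge\Theta(w-c)$, \eqref{eq:alt} gives the sign on which the proof rests:
\begin{equation}\label{eq:sign}
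\eta_c\,(\p_t+u\p_x)D-g_c\,\p_xD=g_c\,(\eta_c-\p_xD)\le0\qquad\text{in }O .
\end{equation}

Fix $\eps>0$, and let $a(m)=(m-m_0-\eps)_+$ and $\beta(D)=(D-\eps)_+$. Define $\phi=(T-t)_+\,a(M)\,\beta(D)$ in $O$, and $\phi=0$ elsewhere. If $m_1<1$, then $D\le0$ on the curve $x=X(t,m_1)$ for $t\le T$. If $m_1=1$, then $D\to-\infty$ as $x\to+\infty$. In both cases $\phi$ is Lipschitz with compact support in $O$. Also $\phi(0,\cdot)=0$, because $x\ge X^0(m)$ for every $m<M(0,x)$.

By \eqref{eq:entropy} and \eqref{eq:sign},
\[
\iint_{O\cap\{t<T\}}\Big(\eta_c\,a(M)+(T-t)\,g_c\,\rho\,a'(M)\Big)\beta(D)\le0 .
\]
As $\eps$ is arbitrary, $v\ge c$ at a.e.\ point of $(0,T)\times(m_0,m_1)$ where $X<B$. Thus, for a.e.\ $m$, the function $(B-X)_+$ is nonincreasing in $t$. It vanishes at $t=0$, and right-continuity in $m$ completes the proof.
\end{proof}

We now chain such platoons, from the head of the column to its tail. For $\theta>0$ let
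\[
X^{[\theta]}(t,m)=\einf_{m<n<1}\big\{X^0(n)+t\,\omega(n)-\theta(n-m)\big\}.
\]

\begin{proposition}[Estimate of the trajectories]\label{prop:est}
For all $t\ge0$ and $0<m<1$,
\begin{equation}\label{eq:est}
0\le X^{[\Theta(A)]}(t,m)-X(t,m)\le\inf_{0<s\le A}\Big\{st+(1-m)\big(\Theta(s)-\Theta(A)\big)\Big\}.
\end{equation}
In particular, every entropy solution of the constrained system is given by \eqref{eq:formula}.
\end{proposition}

\begin{proof}
Write $\theta_0=\Theta(A)$. By \eqref{eq:spacing} and $v\le\omega$, for a.e.\ $n>m$,
\[
X(t,m)\le X(t,n)-\theta_0(n-m)\le X^0(n)+t\,\omega(n)-\theta_0(n-m).
\]
This is the first inequality.

For the second, fix $T>0$, $m_0\in(0,1)$, $s\in(0,A]$ and $h>0$, and put $\theta=\Theta(s)\ge\theta_0$. The function $Y(m)=X^0(m)-\theta_0m$ is nondecreasing. Let
\[
\zeta=\einf_{(m_0,1)}\,(Y+T\omega),\qquad \underline\omega(m)=\einf_{(m_0,m)}\omega .
\]
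Then $\zeta\le Y(m)+T\underline\omega(m)$ for $m>m_0$. Since $\underline\omega$ is bounded and nonincreasing, there are points $m_0<m_1<\dots<m_J=1$ and numbers $\omega_0\ge\dots\ge\omega_{J-1}$ with $\omega_j\le\underline\omega\le\omega_j+h$ on $(m_j,m_{j+1})$. In particular $\omega\ge\omega_j$ a.e.\ on that interval. Define
\[
B_j(t,m)=\zeta-Th-(T-t)\,\omega_j-st+\theta_0m-(\theta-\theta_0)(1-m).
\]
This is a rigid platoon with speed $\omega_j-s$ and spacing $\theta$. On $(m_j,m_{j+1})$ we have
\[
B_j(0,m)\le\zeta-T\underline\omega(m)+\theta_0m\le X^0(m),
\]
and $B_j\le B_{j+1}$ for $t\le T$.

Lemma~\ref{lm:comp} applies to $j=J-1$, because $X(t,1)=+\infty$. By backward induction it gives $X\ge B_j$ on $[0,T]\times[m_j,m_{j+1})$ for every $j$. Hence
\[
X(T,m_0)\ge B_0(T,m_0)=X^{[\theta_0]}(T,m_0)-Th-sT-(\theta-\theta_0)(1-m_0),
\]
and we let $h\to0$. When $\Theta\equiv1$, the right-hand side of \eqref{eq:est} is zero.
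\end{proof}

For the rest of the section, $(\rho^0,w^0)$ are data for the constrained system, described by $(X^0,\omega)$, and $\bar X=X^{[1]}$. We consider a stiff sequence $p_k$ and entropy solutions $(\rho_k,u_k,w_k)$ of the corresponding ARZ systems. Their data satisfy
\begin{equation}\label{eq:data}
\|X_k^0-X^0\|_\infty+\|\omega_k-\omega\|_\infty\to0,\qquad A\text{ independent of }k .
\end{equation}

\begin{corollary}[Convergence of the trajectories]\label{cor:traj}
For $0<m<1$ we have $|X_k(t,m)-\bar X(t,m)|\le e_k(t)$, where
\begin{equation}\label{eq:ek}
\begin{aligned}
e_k(t)={}&\|X_k^0-X^0\|_\infty+t\|\omega_k-\omega\|_\infty+|\Theta_k(A)-1|\\
&+\inf_{0<s\le A}\big\{st+\Theta_k(s)-\Theta_k(A)\big\}.
\end{aligned}
\end{equation}
Moreover $e_k\to0$ locally uniformly.
\end{corollary}

\begin{proof}
The expression $X^{[\theta]}$ is $1$-Lipschitz in $\theta$ and in $X^0$, and $t$-Lipschitz in $\omega$, for the uniform norms. So the bound follows from \eqref{eq:est}. For its limit, let $k\to\infty$ with $s$ fixed, and then $s\to0$.
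\end{proof}

\subsection{The slowest driver ahead sets the speed}

We turn to the motion described by $\bar X$. Put
\[
G_t(n)=X^0(n)-n+t\,\omega(n),\qquad Z(t,m)=\bar X(t,m)-m=\einf_{(m,1)}G_t,
\]
and $Z(t,1)=+\infty$. The increments of $Z(t,\cdot)$ measure the free space between vehicles. The function $Z$ is nondecreasing and right-continuous in $m$, it is concave and Lipschitz in $t$, and $Z(0,m)=X^0(m)-m$. Let $\bar v$ be its right derivative in $t$, and let $\bar\tau=\p_m\bar X\ge1$.

\begin{lemma}[Speed in a cluster]\label{lm:speed}
For all $t\ge0$ and $0<m<1$,
\begin{equation}\label{eq:speed}
\bar v(t,m)=\sup\Big\{\einf_{(m,n)}\omega\ :\ m<n\le1,\ Z(t,n)>Z(t,m)\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $Z(t,n)>Z(t,m)$. By continuity in time, $Z(t',m)=\einf_{(m,n)}G_{t'}$ for $t'$ near $t$. Hence $\bar v(t,m)\ge\einf_{(m,n)}\omega$.

Conversely, let $c<c'<\bar v(t,m)$, and choose $h>0$ with $Z(t+h,m)\ge Z(t,m)+hc'$. Let $S=\{n>m:\omega(n)<c\}$. If $S$ is negligible, then $n=1$ shows that the supremum is at least $c$. Otherwise let $n_0$ be the essential infimum of $S$. For a.e.\ $n\in S$,
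\[
G_t(n)=G_{t+h}(n)-h\,\omega(n)\ge Z(t,m)+h(c'-c).
\]
The same bound holds if $n>n_0$ and $n\notin S$, because $G_t(n)\ge G_t(n')$ whenever $n'\in S$ and $n'<n$. So $Z(t,n_0)>Z(t,m)$, which forces $n_0>m$. As $\omega\ge c$ a.e.\ on $(m,n_0)$, the supremum is again at least $c$.
\end{proof}

Formula \eqref{eq:speed} leads to the lower envelope
\[
\omega_*(m)=\lim_{n\downarrow m}\ \einf_{(m,n)}\omega .
\]
We have $\omega_*\le\omega$ at every Lebesgue point, with equality at every point of continuity. Thus $\omega_*=\omega$ a.e.\ if $\omega$ has bounded variation, or is only continuous a.e.

In general, $\omega$ and $\omega_*$ have the same essential infimum on every open interval. The same is true of $G_t$ and its envelope, which is $X^0(n)-n+t\,\omega_*(n)$. Therefore $\bar X$ does not change when $\omega$ is replaced by $\omega_*$.

Let $F_t=\{m:\bar\tau(t,m)>1\}$ be the set of free vehicles. If $m\in F_t$, every $n$ competes in \eqref{eq:speed}. Using also the concavity of $Z$ in time, we get
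\begin{equation}\label{eq:free}
\bar v\le\omega_*\ \text{ everywhere},\qquad \bar v(t',m)=\omega_*(m)\ \text{ for }m\in F_t,\ 0\le t'\le t .
\end{equation}

\begin{proposition}[Well-posedness of the constrained system]\label{prop:limit}
The constrained system with initial density $\rho^0$ and preferred speeds $\omega_*$ has exactly one entropy solution $(\rho,u,w)$. Its trajectories are $\bar X$, and its speed is given by \eqref{eq:speed}.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:est}, any entropy solution has trajectories $\bar X$. By Lemma~\ref{lm:lagr}, these determine $\rho$, $\rho u$ and $\rho w$.

For existence, let $\rho(t)$ be the image of Lebesgue measure on $(0,1)$ under $\bar X(t,\cdot)$, and let $M(t,\cdot)$ be its distribution function. Since $Z$ is nondecreasing, $\rho\le1$. Put $u=\bar v(t,M)$ and $w=\omega_*(M)$. Differentiating $\int\phi(t,\bar X)\,dm$ and $\int\omega_*\phi(t,\bar X)\,dm$ in time gives \eqref{eq:cons}. Since $\rho(t,\bar X)=1/\bar\tau$ a.e., \eqref{eq:free} gives \eqref{eq:hard}.

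It remains to check \eqref{eq:onesided}. Let $O,c,\delta$ be as in Definition~\ref{def:entropy}. For a.e.\ $t$, a.e.\ vehicle located in the section $O_t$ has $\omega_*\ge c+\delta$. Fix such a $t$ and a component $(x_1,x_2)$ of $O_t$. Suppose that $x=\bar X(t,m)\in(x_1,x_2)$ and $\bar v(t,m)<c$. For $y\in(x,x_2)$ let $n=M(t,y)>m$, so that $\omega_*\ge c+\delta$ a.e.\ on $(m,n)$.

By \eqref{eq:speed}, written with $\omega_*$, we must have $Z(t,n)=Z(t,m)$. Hence $\rho=1$ on $(x,y)$. For $m'\in(m,n)$, the competitors in \eqref{eq:speed} at $m'$ and at $m$ are the same. The corresponding infima are also the same, since those at $m$ are below $c$ and so are not affected by the interval $(m,m')$. Thus $\bar v(t,m')=\bar v(t,m)$. We conclude that on $(x_1,x_2)$ the function $g_c(t,\cdot)$ is first zero and then constant, so it is nondecreasing.
\end{proof}

\subsection{Strong convergence of the speed and of the density}

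Corollary~\ref{cor:traj} yields only weak convergence of the derivatives $v_k$ and $\tau_k$. For $v_k$, we let $k\to\infty$ in \eqref{eq:entropy} with $c$ frozen. The resulting one-sided bound is tested against the free space ahead of a vehicle.

\begin{lemma}[Strong convergence of the speed]\label{lm:vel}
For every $T$, $v_k\to\bar v$ in $L^1(P_T)$.
\end{lemma}

\begin{proof}
Let $(t_0,m_0)\in P_T$ and $c<\bar v(t_0,m_0)$. By \eqref{eq:speed}, there are $\delta>0$, $m_1\in(m_0,1]$ and $z_0<z_1$ such that
\[
\omega\ge c+2\delta\ \text{ a.e.\ on }(m_0,m_1),\qquad Z(t_0,m_0)<z_0<z_1<Z(t_0,m_1).
\]
Take $\eps$ small and then $k$ large. We have $\omega_k\ge c+\delta$ on $(m_0,m_1)$, and Corollary~\ref{cor:traj} gives, for $|t-t_0|\le\eps$,
\[
X_k(t,m)-m<z_0\ \text{ on }[m_0,m_0+\eps],\qquad X_k(t,m_1)-m_1>z_1 .
\]
Choose smooth nonnegative functions $\chi,a,b$ as follows. The support of $\chi$ is in $(t_0-\eps,t_0+\eps)$. The function $a$ is nondecreasing, $a(m_0)=0$, and $a'$ is supported in $(m_0,m_0+\eps)$. Finally, $b=1$ on $(-\infty,z_0]$ and $b=0$ on $[z_1,\infty)$.

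The function $\phi=\chi(t)\,a(M_k)\,b(x-M_k)$ on $O=\{M_k>m_0,\ x<X_k(t,m_1)\}$, extended by zero, is admissible in \eqref{eq:entropy}. Its support and its Lipschitz constant are bounded uniformly in $k$. We obtain
\[
\iint\chi(t)\,a'(m)\,(c-v_k)_+\,dm\,dt\le C\esup_{O}\big(\eta_c+g_c\,|1-\rho_k|\big).
\]
Only the points where $u_k<c$ contribute to the right-hand side. At these points $\delta\le w_k-u_k\le A$, so $\Theta_k(A)\le1/\rho_k\le\Theta_k(\delta)$. By stiffness, the right-hand side tends to $0$.

Therefore any weak-$*$ limit point of $(c-v_k)_+$ vanishes on the rectangle $(t_0-\eps,t_0+\eps)\times(m_0,m_0+\eps)$. By Lebesgue's differentiation theorem it vanishes a.e.\ on $\{\bar v>c\}$. Hence, for every $c$,
\[
\iint_{P_T\cap\{\bar v>c\}}(c-v_k)_+\to0 .
\]
Splitting the range of $\bar v$ into short intervals, we get $(\bar v-v_k)_+\to0$ in $L^1(P_T)$. Finally $\iint_{P_T}(v_k-\bar v)\to0$ by Corollary~\ref{cor:traj}, and the lemma follows.
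\end{proof}

In the free region, $w_k-u_k$ tends to $0$ whatever the density is. To see the density there, we need a level $c$ which follows the preferred speed closely. The next lemma is a form of Kruzhkov's inequality with a source term \cite{Kru}.

\begin{lemma}[Entropies with a variable level]\label{lm:var}
Consider an entropy solution of the ARZ system with offset $p$ and preferred speeds $\omega$. Let $\lambda$ be Lipschitz with $\lambda\le\omega$ a.e., and let $s\in C^1([0,T])$ be positive. Put $\hat c(t,m)=\lambda(m)-s(t)$ and $\vartheta=\Theta(\omega-\hat c)$. Then, for a.e.\ $t\le T$, in $\mathcal D'(0,1)$,
\begin{equation}\label{eq:var}
(\vartheta-\tau)_+(t)\le(\vartheta-\tau)_+(0)+\int_0^t|\p_t\vartheta-\lambda'|\,dt'+\p_m\int_0^t(\hat c-v)_+\,dt' .
\end{equation}
\end{lemma}

\begin{proof}
Let $s_0=\min s$, and let $\varrho_\eps\ge0$ be a mollifier supported in $(-\eps,\eps)$, with $\eps<s_0/2$. Let $\psi\ge0$ be in $C_c^\infty([0,T)\times(0,1))$. For $c\in\R$ put $\Phi=\psi\,\varrho_\eps(\hat c-c)$. The function $\Phi(t,M)$ has compact support in the open set $\{0<M<1,\ \lambda(M)>c+s_0/2\}$, where $w\ge c+s_0/2$. With $\mathcal E(c)=(\Theta(\omega-c)-\tau)_+$, inequality \eqref{eq:entropy} reads
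\[
\iint\big(\mathcal E(c)\,\p_t\Phi-(c-v)_+\,\p_m\Phi\big)\,dm\,dt+\int(\mathcal E(c)\Phi)|_{t=0}\,dm\ge0 .
\]
Integrate in $c$, and integrate by parts in $c$ the terms which contain $\varrho_\eps'$. Since $\p_c\mathcal E=-\Theta'(\omega-c)\one_{\{c>v\}}$, these terms add up to
\[
\iint\psi\int\varrho_\eps(\hat c-c)\,\one_{\{c>v\}}\big(-\Theta'(\omega-c)\,\p_t\hat c-\lambda'\big)\,dc\,dm\,dt .
\]
As $\eps\to0$, their upper limit is at most $\iint\psi\,|\p_t\vartheta-\lambda'|$. The other terms converge to their values at $c=\hat c$. It remains to let $\psi$ tend to $\one_{[0,t]}\varphi(m)$, where $t$ is a Lebesgue point of the $L^1(0,1)$-valued map $(\vartheta-\tau)_+$.
\end{proof}

\begin{lemma}[Strong convergence of the density]\label{lm:dens}
Assume, in addition to \eqref{eq:data}, that $\omega=\omega_*$ a.e.\ and
\begin{equation}\label{eq:data2}
\p_mX_k^0\to\tau^0:=\p_mX^0\ \text{ a.e.},\qquad \TV(\omega_k-\omega)\to0 .
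\end{equation}
Then, for a.e.\ $t$, $\rho_k(t)\to\rho(t)$ in $L^2(\R)$ and $1/\tau_k(t)\to1/\bar\tau(t)$ in $L^1(0,1)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Lipschitz minorants.} For an integer $L$ let
\[
\lambda^L(m)=\einf_{0<n<1}\{\omega(n)+L|m-n|\},\qquad E^L=\{\lambda^L=\omega\}.
\]
The function $\lambda^L$ is $L$-Lipschitz and $\lambda^L\le\omega_*$.

For $t>0$, the bounded function $\tilde\omega=(Z(t,\cdot)-Z(0,\cdot))/t$ is differentiable a.e. By \eqref{eq:free}, $\tilde\omega\le\omega_*$, with equality on $F_t$. If $m\in F_t$ is a point of differentiability and $L$ is large, then $\omega(n)\ge\tilde\omega(m)-L|m-n|$ for a.e.\ $n$, so $\lambda^L(m)=\omega_*(m)$. Hence the sets $E^L$ cover $F_t$ up to a null set. On $E^L\cap F_t$ the functions $\tilde\omega$ and $\lambda^L$ coincide a.e., and so do their derivatives:
\begin{equation}\label{eq:taufree}
\bar\tau(t)=\tau^0+t\,(\lambda^L)'\qquad\text{a.e.\ on }E^L\cap F_t .
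\end{equation}

Let $r_k$ be the minorant of $\omega_k-\omega$ built in the same way, with slope $L_k=\TV(\omega_k-\omega)^{1/2}$. By the weak type bound for the maximal function, $r_k=\omega_k-\omega$ outside a set of measure at most $CL_k$. Thus $\lambda_k=\lambda^L+r_k\le\omega_k$ converges to $\lambda^L$ in $W^{1,\infty}$, and it equals $\omega_k$ on $E^L$ except on a set whose measure tends to $0$.

\emph{Step 2: the limit inequality.} Let $\kappa(t)=\kappa_0+\kappa_1t$, and assume $\kappa>1$ on $[0,T]$, with $\kappa_0,\kappa_1,T$ rational. For large $k$, the function $s_k=p_k(1/\kappa)$ is well defined, and it tends to $0$ uniformly by stiffness. Apply Lemma~\ref{lm:var} with $\lambda_k$ and $s_k$. The parameters form a countable set, so we may fix $t>0$ outside all the exceptional sets. For $T>t$, \eqref{eq:var} takes the form
\[
(\vartheta_k-\tau_k)_+(t)\le b_k+\p_mH_k ,
\]
where $b_k$ is the sum of the first two terms on its right-hand side.

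The function $\vartheta_k$ is monotone in time and $0<\vartheta_k\le\kappa$, so $b_k$ is bounded uniformly. Also $\vartheta_k=\kappa$ wherever $\lambda_k=\omega_k$. Hence, in measure on $E^L$,
\[
b_k\to(\kappa_0-\tau^0)_++t\,|\kappa_1-(\lambda^L)'| .
\]
By Lemma~\ref{lm:vel}, $H_k\to H=\int_0^t(\lambda^L-\bar v)_+\,dt'$ in $L^1(0,1)$. By \eqref{eq:free}, $H=0$ on $F_t$.

Let $\Lambda$ and $b$ be weak-$*$ limits of $(\vartheta_k-\tau_k)_+(t)$ and $b_k$ along a common subsequence. Then $\p_mH\ge\Lambda-b$, so $H$ is locally of bounded variation. Taking absolutely continuous parts gives $\Lambda\le b+H'$ a.e. Now $H'=0$ a.e.\ on $\{H=0\}$, and therefore
\begin{equation}\label{eq:Lambda}
\Lambda\le(\kappa_0-\tau^0)_++t\,|\kappa_1-(\lambda^L)'|\qquad\text{a.e.\ on }E^L\cap F_t .
\end{equation}

\emph{Step 3: conclusion.} Let $d$ be a weak-$*$ limit point of $(1/\tau_k-1/\bar\tau)_+(t)$. Outside $F_t$ we have $\bar\tau=1$ a.e., while $\tau_k\ge\Theta_k(A)\to1$. So $d=0$ there. For large $k$,
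\[
(1/\tau_k-1/\bar\tau)_+\le2(\kappa(t)-\tau_k)_++2|\kappa(t)-\bar\tau| .
\]
By \eqref{eq:Lambda}, a.e.\ on $E^L\cap F_t$ and for all admissible parameters,
\[
d\le2(\kappa_0-\tau^0)_++2t\,|\kappa_1-(\lambda^L)'|+2|\kappa(t)-\bar\tau| .
\]
At a given point we let $\kappa_0\downarrow\tau^0\ge1$ and $\kappa_1\to(\lambda^L)'$. By \eqref{eq:taufree}, $\kappa(t)\to\bar\tau>1$, so these parameters are admissible for some $T>t$. We get $d=0$.

Thus $(1/\tau_k-1/\bar\tau)_+(t)\to0$ in $L^1(0,1)$, and
\[
\limsup\int\rho_k(t)^2\,dx=\limsup\int_0^1\frac{dm}{\tau_k}\le\int_0^1\frac{dm}{\bar\tau}=\int\rho(t)^2\,dx .
\]
Since $\rho_k(t)\rightharpoonup\rho(t)$ by Corollary~\ref{cor:traj}, the convergence is strong in $L^2$. Then $\int1/\tau_k\to\int1/\bar\tau$, which gives the last assertion.
\end{proof}

\subsection{Main theorem}

We can now assemble these results.

\begin{theorem}[Stiff limit]\label{thm:main}
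Let $p_k$ be a stiff sequence of offsets. Let $(\rho_k,u_k,w_k)$ be any entropy solutions of the ARZ systems whose data satisfy \eqref{eq:data}, where $\rho^0\le1$ and $\omega\in L^\infty(0,1)$. Let $(\rho,u,w)$ be the unique entropy solution of the constrained system with initial density $\rho^0$ and preferred speeds $\omega_*$, and let $\pi=(w-u)\one_{\{\rho>0\}}$. The following hold for every $T>0$, without extracting subsequences.
\begin{enumerate}
\item The limit trajectories $\bar X$ are given by \eqref{eq:formula}, and
\[
\sup_{0<m<1}|X_k(t,m)-\bar X(t,m)|\le e_k(t)\to0,
\]
with $e_k$ as in \eqref{eq:ek}. Apart from the error on the data, $e_k(T)$ is $O(k^{-1/(\gamma+1)})$ for the singular offset in \eqref{eq:offsets}, and $O((\log k)/k)$ for $p_k=\rho^k$.
\item The speeds converge strongly: $v_k\to\bar v$ in $L^1(P_T)$. Moreover $\rho_k\rightharpoonup\rho$ and $\rho_ku_k\rightharpoonup\rho u$ weakly-$*$ in $L^\infty(Q_T)$.
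\item Suppose that $\omega=\omega_*$ a.e., for instance that $w^0$ has bounded variation. Then the limit has the data $(\rho^0,w^0)$, and also $\rho_kw_k\rightharpoonup\rho w$, $\rho_ku_kw_k\rightharpoonup\rho uw$ and $\rho_kp_k(\rho_k)\rightharpoonup\pi$. If \eqref{eq:data2} holds too, these five convergences are strong in $L^1(Q_T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first item is Corollary~\ref{cor:traj} with Proposition~\ref{prop:limit}. The rates follow by choosing $s=k^{-1/(\gamma+1)}$ and $s=1/k$.

Each of the five quantities has the form $\rho_kf(u_k,w_k)$ with $f$ continuous. For a test function $\phi$,
\[
\iint_{Q_T}\rho_kf(u_k,w_k)\,\phi\,dx\,dt=\iint_{P_T}f(v_k,\omega_k)\,\phi(t,X_k)\,dm\,dt .
\]
Lemma~\ref{lm:vel} and the first item give the weak limits; note that $\rho\pi=\pi$.

Under \eqref{eq:data2}, Lemma~\ref{lm:dens} shows that the squared $L^2(Q_T)$ norms, which equal $\iint_{P_T} f(v_k,\omega_k)^2/\tau_k$, converge to those of the limits. So the convergence is strong in $L^2(Q_T)$. Since $\rho_k$ and $\rho$ have the same mass, $\rho_k\to\rho$ in $L^1(Q_T)$. The other quantities are bounded by $C\rho_k$, so they also converge in $L^1(Q_T)$.
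\end{proof}

\begin{remark}\label{rk:data}
Let $\rho^0\le1$ and $w^0$ have bounded variation, and let $\gamma\ge1$. The following data satisfy \eqref{eq:data}, \eqref{eq:data2} and the hypotheses of the existence result below.
\begin{itemize}
\item For $p_k=\rho^k$, take the fixed data $(\rho^0,w^0)$.
\item For the singular offset, take $\omega_k=\omega$ and $X_k^0=X^0+k^{-1/\gamma}m$.
\item If $\esup\rho^0<1$, one may instead fix the density and the actual speed, $\rho_k^0=\rho^0$ and $u_k^0=w^0$, with either offset.
\end{itemize}
For rougher data, the theorem applies to every entropy solution, but we do not assert that one exists for finite $k$.
\end{remark}

\section{Qualitative properties, entropies and vacuum}\label{sec:qual}

\subsection{Behavior for identical drivers}

We return to the queue at a green light. Let $\omega=1$, $A=1$ and $X^0=\Theta(1)m$, so that $u^0=0$. Assume that $\Theta$ is $C^2$ with $\Theta''>0$, as it is for \eqref{eq:offsets}. Put
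\[
X(t,m)=t+\Theta(1)-\min_{0<s\le1}\big\{st+(1-m)\Theta(s)\big\}.
\]
If $s$ is the minimizer, then $\p_tX=1-s$ and $\p_mX=\Theta(s)$. So $X$ describes a solution of the ARZ system, namely the rarefaction wave issued from the head of the queue.

This is an entropy solution. Inside the column it is locally Lipschitz for $t>0$, so no entropy is produced there. Near the head, $\eta_c=g_c=0$ for each $c<1$. At the tail, $\p_t\eta_c+\p_x(u\eta_c-g_c)$ equals $-g_c$ times a Dirac mass, which has the right sign.

Here $X^{[\Theta(1)]}=\Theta(1)m+t$, so \emph{the upper bound in \eqref{eq:est} is an equality}, at every $(t,m)$. Fix $t>0$ and $m$, and let $k\to\infty$. For $p_k=\rho^k$ the error is equivalent to $(1-m)(\log k)/k$. For the singular offset it is equivalent to a positive multiple of $k^{-1/(\gamma+1)}$, while $\Theta_k(1)-1=k^{-1/\gamma}$ is of lower order. Both rates in Theorem~\ref{thm:main} are therefore optimal.

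\subsection{Entropy solutions for finite $k$}

Weak solutions with vacuum are obtained from follow-the-leader systems in \cite{DFR,CGM}, and Step~1 below follows \cite{DFR}. What has to be added is the entropy inequality next to the vacuum. The danger is that a few slow vehicles, invisible in the limit, hold up the traffic.

\begin{proposition}[Existence]\label{prop:exist}
If $\omega$ and $p(\rho^0)$ have finite total variation, the ARZ system has an entropy solution on $Q$.
\end{proposition}

\begin{proof}
\emph{Step 1: particles.} Let $\ell=1/N$. For $1\le i\le N-1$ put $\omega_i=\omega(i\ell+)$ and $x_i(0)=X^0(i\ell)$, and solve
\[
\dot x_i=u_i:=\omega_i-p(\rho_i),\qquad \rho_i=\frac{\ell}{x_{i+1}-x_i}\ \ (i<N-1),\qquad\rho_{N-1}=0 .
\]
We have $\dot u_{N-1}=0$ and $\dot u_i=\mu_i(u_{i+1}-u_i)$, where $\mu_i=\rho_i^2p'(\rho_i)/\ell>0$. Hence $\min_iu_i$ is nondecreasing and $\sum|u_{i+1}-u_i|$ is nonincreasing. Each $\rho_i(0)$, $i<N-1$, is an average of $\rho^0$, so both quantities are initially bounded independently of $N$. The solution is therefore global, and $p(\rho_i)$ is bounded, together with its total variation in $i$.

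Let $\rho^N,u^N,w^N$ equal $\rho_i,u_i,\omega_i$ on the cell $[x_i,x_{i+1})$, with $\rho^N=0$ outside the cells. Let $M^N=\ell+\int_{-\infty}^x\rho^N$. These functions are equi-Lipschitz, and $\|\p_tM^N+\rho^Nu^N\|_{L^1(\R)}\le C\ell$. Along a subsequence, $M^N\to M$ locally uniformly, and $M(0,\cdot)$ is the primitive of $\rho^0$.

By Helly's theorem, $\rho^N(t)\to\rho(t):=\p_xM(t,\cdot)$ in $L^1_{\rm loc}$ for every $t$. We may assume that this convergence holds a.e.\ in $Q$, and a.e.\ at $t=0$. Also $w^N\to w:=\omega(M)$ a.e.\ on $\{\rho>0\}$, because $\omega$ has countably many discontinuities. With $u=w-p(\rho)$ we get $\p_tM=-\rho u$. The two equations \eqref{eq:cons} then hold, with potentials $M$ and $\int_0^M\omega$.

\emph{Step 2: no slow vehicle enters $O$.} Let $O,c,\delta$ be as in Definition~\ref{def:entropy}, and let $K\subset O$ be compact. We claim that, for $N$ large, every vehicle which meets $K$ has $\omega_i\ge c+\delta/2$.

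If not, there are vehicles $i_N$ with $\omega_{i_N}<c+\delta/2$ and times $t_N$ such that $(t_N,x_{i_N}(t_N))\to(\bar t,\bar x)\in K$ and $i_N\ell\to m$. We may assume that $i_N\ell\ge m$ for all $N$, or that $i_N\ell<m$ for all $N$. Accordingly let $J=[m,m+\eps)$ or $J=(m-\eps,m)$. The speeds are bounded, so $X^0$ has a finite limit at $m$ on this side. Hence the sum $\sigma$ of the oscillations of $X^0$ and $\omega(\cdot+)$ on $J$ tends to $0$ with $\eps$. For small $\eps$ we also have $\omega<c+\delta$ on $J$.

Let $i<j$ be vehicles with labels $i\ell,j\ell\in J$, and let $s>0$. For $i\le l\le j$ put
\[
y_l=x_j-\Theta(s)(j-l)\ell-\sigma-(\sigma+s)t .
\]
Then $y_j\le x_j$, $y_l(0)\le x_l(0)$ and $\dot y_l\le\omega_l-s$. If $y_{l+1}\le x_{l+1}$, then at any time when $x_l<y_l$ we have $x_{l+1}-x_l>\Theta(s)\ell$, and so $\dot x_l>\omega_l-s$. By backward induction $y_l\le x_l$ for all $l$. In particular
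\[
x_j(t)-x_i(t)\le\Theta(s)\eps+\sigma+(\sigma+s)t .
\]
Choose $s$ small, and then $\eps$ small. For times near $\bar t$, all the vehicles with labels in $J$ lie in an arbitrarily small neighborhood of $\bar x$. In the limit, $w<c+\delta$ on a subset of $O\cap\{\rho>0\}$ of positive measure. This contradiction proves the claim.

\emph{Step 3: the entropy inequality.} By mollification it is enough to treat smooth $\phi$. Let $I=\{i:\omega_i\ge c+\delta/2\}$. For $i\in I$ with $i<N-1$ put
\[
\mathcal E_i=\big(\Theta(\omega_i-c)-1/\rho_i\big)_+,\qquad f_i=\one_{\{u_i<c\}}(c-u_{i+1})_+ .
\]
For all other indices, including $i=0$, put $\mathcal E_i=f_i=0$. Since $\ell\,\frac{d}{dt}(1/\rho_i)=u_{i+1}-u_i$, we have, for $i\in I$ and a.e.\ $t$,
\[
\ell\,\dot{\mathcal E}_i\le f_i-(c-u_i)_+\le f_i-f_{i-1}.
\]
By Step 2, $\phi(t,x_i)=0$ for $i\notin I$. Multiplying by $\phi(t,x_i)$, summing and integrating, we obtain
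\[
\int_0^\infty\sum_i\Big(\ell\,\mathcal E_i\,(\p_t\phi+u_i\p_x\phi)(t,x_i)-f_i\int_{x_i}^{x_{i+1}}\p_x\phi\Big)dt+\sum_i\ell\,\mathcal E_i(0)\,\phi(0,x_i(0))\ge0 .
\]
Only the cells with $i\in I$ and $u_i<c$ contribute. On them $\rho_i\ge1/\Theta(\delta/2)$, so their length is $O(\ell)$, and $|f_i-(c-u_i)_+|\le|u_{i+1}-u_i|$. Up to an error $O(\ell)$, we thus have \eqref{eq:entropy} for $(\rho^N,u^N,w^N)$, with $\eta_c$ and $g_c$ set to zero on the cells $i\notin I$.

These truncated functions are bounded and converge to $\eta_c,g_c$ a.e.\ in $O$, and likewise at $t=0$. Indeed, where $\rho>0$ we have $w^N\to w\ge c+\delta$. Where $\rho=0$ we have $\rho^N\to0$, so they vanish for large $N$. Dominated convergence gives \eqref{eq:entropy}.
\end{proof}

\subsection{Rough preferred speeds at the limit $k\to+\infty$}

The passage from $\omega$ to $\omega_*$ in Theorem~\ref{thm:main} cannot be avoided.

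\begin{proposition}[Non-existence for rough data]
Let $E\subset(0,1)$ be closed and nowhere dense, with positive measure. The constrained system with $\rho^0=\frac12\one_{[0,2]}$ and $\omega=\one_E$ has no entropy solution.
\end{proposition}

\begin{proof}
Here $\omega_*=0$. By Proposition~\ref{prop:est}, an entropy solution would have $X(t,m)=X^0(m)=2m$. Then $u=0$ and $\rho=1/2$ on $[0,2]$, while $\pi=1$ for the vehicles of $E$. This contradicts \eqref{eq:hard}.
\end{proof}

\begin{remark}
Formula \eqref{eq:formula} shows that the solution is Lipschitz with respect to $(X^0,\omega)$ in the uniform norm. It is not continuous for $L^1$ convergence of $\omega$. For example, take $\rho^0=\one_{[0,1]}$ and $\omega=\one_{(0,1-\eps)}$. The column stays at rest for every $\eps>0$, whereas it leaves at speed $1$ for $\eps=0$. This is why \eqref{eq:data} is stated in the uniform norm.
\end{remark}

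\begin{remark}
We have treated a finite mass of vehicles on a homogeneous road. A maximal density depending on the speed \cite{BDL} or on the number of lanes \cite{BB} is not covered, because the rigid platoons of Section~\ref{sec:main} would have to be replaced by other barriers.
\end{remark}

\end{document}
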